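\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bor}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\title{Linear equations of wonderful compactifications of maximal rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X=G/G^\sigma$ be a symmetric space of an adjoint semisimple group $G$, with the same rank as $G$. Hivert \cite{Hi} showed that its wonderful compactification is cut out by linear equations in a grassmannian of the Lie algebra of $G$. We give a short proof. We solve the equations exactly in one affine chart, where they define an affine space, and Borel's fixed point theorem shows that no other chart is needed. The proof uses neither a classification of orbits nor a computation of differentials.
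\end{abstract}

\section{Introduction}

The ground field is $\co$. We fix a semisimple Lie algebra $\g$ of dimension $g$ and rank $l$, with adjoint group $G$ and Killing form $\kappa$, and we set $d=\frac{g+l}2$ and $m=\frac{g-l}2$. The formula $w(x,y,z)=\kappa([x,y],z)$ defines an alternating form which is invariant under all automorphisms of $\g$. We identify $\g$ with $\g^\vee$ by $\kappa$, so $w$ is also an element of $\bigwedge^3\g$.

An involution $\sigma$ of $G$ splits $\g$ into the orthogonal sum $\g^\sigma\oplus\g_{-1}$ of its two eigenspaces. Following De Concini and Procesi \cite[Section 6]{CP}, the \textit{wonderful compactification} $\bar X$ of $X=G/G^\sigma$ is the closure of the orbit $G\cdot\g^\sigma$ in a grassmannian of $\g$, with its reduced structure. We always suppose that $X$ has rank $l$, which means that $\g_{-1}$ contains a Cartan subalgebra of $\g$. In this case $\dim\g^\sigma=m$ and $\dim\g_{-1}=d$.

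\begin{thm}[Hivert] \label{main}
If $X$ has rank $l$, then $\bar X$ is defined in $\Gr(m,\g)$ by linear equations. More precisely, in the Pl\"ucker space $\mathbb{P}(\bigwedge^m\g)$ there is an equality of schemes
\[
\bar X=\Gr(m,\g)\cap\{[\xi] \,:\, w\wedge\xi=0\}.
\]
\end{thm}

We outline our proof, keeping the terminology of \cite{Hi}.

\begin{defn}
A \textup{nullspace} for $(\g,w)$ is a subspace of $\g$ to which $w$ restricts to zero. We write $Y\subset\Gr(d,\g)$ for the scheme of nullspaces of dimension $d$, that is, the zero scheme of the section of $\bigwedge^3K^\vee$ induced by $w$, where $K$ is the tautological subbundle.
\end{defn}

The map $V\mapsto V^\perp$ identifies $Y$ with the linear section in Theorem \ref{main}. So the point is to show that $Y$ is reduced and that $G\cdot\g_{-1}$ is dense in it. In Section \ref{null} we see that the translates of a single chart $\U$ of the grassmannian cover $Y$. In Section \ref{equations} we find by elimination that $Y\cap\U$ is an affine space, in which the orbit of $\g_{-1}$ is dense. This ends the proof. The last two sections are complements: they read off the orbits from the chart and give an example.

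\medskip

The only earlier proof that we know is the one in \cite{Hi}. It first finds a regular semisimple element in every maximal nullspace, by degeneration and descending induction. It then puts every maximal nullspace in a normal form and classifies the orbits by parabolic subalgebras, which identifies $Y$ as a set. A separate estimate on K\"ahler differentials gives the scheme structure. Here one elimination gives both the set and the scheme structure, and no preliminary study of arbitrary nullspaces is needed.

Several ingredients have earlier sources. The scheme $Y$ and the operator $w\wedge\cdot$ are taken from \cite{Hi}. The three kinds of triples on which we evaluate $w$ occur, to first order, in the corank estimate of \cite[Section 4]{Hi}, and the third also occurs in \cite[Section 2]{Hi}. Our affine space is the big cell of \cite{CP}; in \cite[Section 5]{Hi} it is obtained after the main theorem, from smoothness and Zariski's main theorem. Lemma \ref{slice} imitates Knop's proof \cite{Kn} of the local structure theorem of Brion, Luna and Vust \cite{BLV}. Applying Borel's theorem to a variety of subspaces of $\g$ is a familiar device; see \cite{DKK} for nilpotent subspaces.

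Apart from the root decomposition, we use two standard facts.
\begin{enumerate}
\item[1.] A connected solvable group acting on a nonempty projective variety has a fixed point \cite[10.4]{Bo}.
\item[2.] The orbits of a unipotent group acting on an affine variety are closed \cite[4.10]{Bo}.
\end{enumerate}

\section{Nullspaces for $(\g,w)$} \label{null}

Fix a Cartan subalgebra $\h\subset\g_{-1}$, a system $\Phi^+$ of positive roots and its set $\Delta$ of simple roots. Write $\g=\n^-\oplus\h\oplus\n$ and $\bor=\h\oplus\n$, and let $T$, $B$, $N^-$ be the connected subgroups of $G$ with Lie algebras $\h$, $\bor$, $\n^-$. Since $\sigma=-1$ on $\h$, it exchanges the root spaces $\g_\alpha$ and $\g_{-\alpha}$. For $\alpha\in\Phi^+$ choose $x_\alpha\neq0$ in $\g_\alpha$ and put $x_{-\alpha}=-\sigma(x_\alpha)$. Then
\begin{equation} \label{base}
\g_{-1}=\h\oplus\bigoplus_{\alpha\in\Phi^+}\co\,(x_\alpha+x_{-\alpha}).
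\end{equation}

This subspace is a nullspace, because $w$ is $\sigma$-invariant and of odd degree. By $T$-invariance, $w$ vanishes on three weight vectors unless their weights add up to zero. Hence $\bor$ and $\h\oplus\n^-$ are nullspaces as well.

Let $\U\subset\Gr(d,\g)$ be the open set of complements of $\n^-$. Its points are the graphs of the linear maps $u:\bor\to\n^-$, so $\U=\mathrm{Hom}(\bor,\n^-)$.

\begin{prop} \label{cover}
Every $B$-stable nullspace is contained in $\bor$. Consequently the $G$-translates of $\U$ cover $Y$.
\end{prop}

\begin{proof}
A $B$-stable subspace $V$ is spanned by weight vectors. If it is not contained in $\bor$, it contains $x_{-\alpha}$ for some $\alpha\in\Phi^+$. Applying $\mathrm{ad}\,x_\alpha$ twice, we see that it contains $h=[x_\alpha,x_{-\alpha}]$ and $x_\alpha$. But $w(h,x_\alpha,x_{-\alpha})=\alpha(h)\,\kappa(x_\alpha,x_{-\alpha})\neq0$, so $V$ is not a nullspace.

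Thus $\bor$ is the only $B$-fixed point of $Y$. The set $Y\smallsetminus G\cdot\U$ is closed and $B$-stable, and does not contain $\bor$. By Borel's theorem it is empty.
\end{proof}

\textit{Remark}. Borel's theorem also applies to the variety of nullspaces of any given dimension. So no nullspace has dimension greater than $d$, and the points of $Y$ are the maximal nullspaces of \cite{Hi}.

\section{Equations of $Y$} \label{equations}

\begin{thm} \label{smooth}
The scheme $Y$ is smooth, and $G\cdot\g_{-1}$ is dense in it.
\end{thm}

The proof rests on two lemmas. Fix a regular element $h_0\in\h$, and let $Z$ be the closed subscheme of $Y\cap\U$ defined by $u(h_0)=0$. It parametrizes the nullspaces in $\U$ which contain $h_0$.

\begin{lem} \label{slice}
The action map $N^-\times Z\to Y\cap\U$ is an isomorphism of schemes.
\end{lem}

\begin{proof}
The group $N^-$ acts on the affine space $h_0+\n^-$. The stabilizer of $h_0$ is unipotent with zero Lie algebra, hence trivial. The orbit of $h_0$ is therefore open, and it is closed because $N^-$ is unipotent. So $n\mapsto n\cdot h_0$ is an isomorphism from $N^-$ onto $h_0+\n^-$.

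A subspace $V\in\U$ meets $h_0+\n^-$ in the single point $h_0+u(h_0)$. Writing this point as $\nu(V)\cdot h_0$ defines an $N^-$-equivariant morphism $\nu:\U\to N^-$. The subscheme $Y$ is $G$-stable, so $V\mapsto(\nu(V),\nu(V)^{-1}\cdot V)$ maps $Y\cap\U$ to $N^-\times Z$. This is the required inverse.
\end{proof}

\begin{lem} \label{solve}
There is an isomorphism of schemes $Z\simeq\co^\Delta$ which sends the orbit $T\cdot\g_{-1}$ onto $(\co^*)^\Delta$.
\end{lem}

\begin{proof}
Let $A$ be the coordinate ring of $Z$, which we do not assume to be reduced. Let $u:\bor\to\n^-\otimes A$ be the universal map, and extend $\kappa$ and $w$ by $A$-linearity. By definition, $A$ is generated by the matrix entries of $u$, we have $u(h_0)=0$, and $w$ vanishes on the graph of $u$.

Suppose that $h\in\h$ satisfies $u(h)=0$. For $x,y\in\bor$, expand the equation $w(h,\,x+u(x),\,y+u(y))=0$. The terms $w(h,x,y)$ and $w(h,u(x),u(y))$ vanish, since $\bor$ and $\h\oplus\n^-$ are nullspaces. What remains is linear in $u$:
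\begin{equation} \label{key}
\kappa([h,x],u(y))=\kappa([h,y],u(x)).
\end{equation}
Recall also that, for $\beta\in\Phi^+$, the form $\kappa(x_\beta,\cdot)$ on $\n^-$ is a nonzero multiple of the coordinate along $x_{-\beta}$.

\begin{enumerate}
\item[(i)] In \eqref{key} take $h=h_0$, $x=x_\beta$ and $y\in\h$. We get $\beta(h_0)\,\kappa(x_\beta,u(y))=0$ for all $\beta\in\Phi^+$. Hence $u$ vanishes on $\h$, and \eqref{key} holds for every $h\in\h$.

\item[(ii)] Given distinct positive roots $\alpha$ and $\beta$, take $x=x_\beta$, $y=x_\alpha$, and $h$ such that $\alpha(h)=0$ and $\beta(h)=1$. We get $\kappa(x_\beta,u(x_\alpha))=0$. Hence $u(x_\alpha)=t_\alpha x_{-\alpha}$ for some $t_\alpha\in A$.

\item[(iii)] Let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ be positive roots. Keeping the terms of weight zero, we find
\[
0=w(x_\alpha+t_\alpha x_{-\alpha},\;x_\beta+t_\beta x_{-\beta},\;x_\gamma+t_\gamma x_{-\gamma})
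=c\,t_\gamma+c'\,t_\alpha t_\beta,
\]
where $c=w(x_\alpha,x_\beta,x_{-\gamma})$ and $c'=w(x_{-\alpha},x_{-\beta},x_\gamma)$. Here $c\neq0$ because $[\g_\alpha,\g_\beta]=\g_\gamma$, and $c'=-c$ because $w$ is $\sigma$-invariant. Hence $t_{\alpha+\beta}=t_\alpha t_\beta$.
\end{enumerate}

A positive root which is not simple is a sum of two positive roots. By induction on the height, the $t_\alpha$ with $\alpha\in\Delta$ generate $A$. In other words, they embed $Z$ as a closed subscheme of $\co^\Delta$.

For $s\in T$, formula \eqref{base} shows that $s\cdot\g_{-1}$ is a point of $Z$, with coordinates $t_\alpha=\alpha(s)^{-2}$. As the simple roots are linearly independent, these points fill $(\co^*)^\Delta$. A polynomial which vanishes on this set is zero, so $Z=\co^\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By the two lemmas, $Y\cap\U\simeq N^-\times\co^\Delta$ is smooth and $N^-T\cdot\g_{-1}$ is dense in it. By Proposition \ref{cover}, the translates of this open set cover $Y$.
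\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $G$-equivariant isomorphism $\Gr(d,\g)\to\Gr(m,\g)$ given by $V\mapsto V^\perp$ sends $\g_{-1}$ to $\g^\sigma$. By Theorem \ref{smooth}, it sends the scheme $Y$ onto $\bar X$. It remains to write the equations of $Y$ in terms of $V^\perp$.

Locally on $\Gr(d,\g)$, extend a frame $e_1,\dots,e_d$ of $K$ to a frame $e_1,\dots,e_g$ of $\g\otimes\mathcal{O}$, and let $e_1^*,\dots,e_g^*$ be the dual frame with respect to $\kappa$. Then $\xi=e_{d+1}^*\wedge\dots\wedge e_g^*$ is a Pl\"ucker vector of $K^\perp$, and
\[
w\wedge\xi=\sum_{i<j<k\leq d}w(e_i,e_j,e_k)\;e_i^*\wedge e_j^*\wedge e_k^*\wedge\xi .
\]
The multivectors on the right are part of a frame of $\bigwedge^{m+3}\g\otimes\mathcal{O}$, and their coefficients are the local equations of $Y$. So $Y$ is the zero scheme of $w\wedge\xi$.
\end{proof}

\section{Orbits of $Y$ and subsets of $\Delta$}

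The chart also gives back the orbit structure found in \cite{CP} and \cite{Hi}. By the proof of Lemma \ref{solve}, the point $t\in\co^\Delta$ of $Z$ is the subspace
\[
V_t=\h\oplus\bigoplus_{\gamma\in\Phi^+}\co\,(x_\gamma+t_\gamma x_{-\gamma}),
\qquad
t_\gamma=\prod_{\alpha\in\Delta}t_\alpha^{n_\alpha}\ \text{ for }\ \gamma=\sum_{\alpha\in\Delta}n_\alpha\alpha .
\]
For $I\subset\Delta$, the points $t$ with support $I$ form one $T$-orbit $(\co^*)^I$. Let $O_I$ be the $G$-orbit which contains it.

\begin{prop}
The map $I\mapsto O_I$ is a bijection from the subsets of $\Delta$ to the orbits of $Y$. The closures $S_\alpha=\overline{O_{\Delta\smallsetminus\{\alpha\}}}$ are smooth hypersurfaces which meet transversally, and $\overline{O_I}=\bigcap_{\alpha\notin I}S_\alpha$.
\end{prop}

\begin{proof}
Every orbit meets $Z$, by Proposition \ref{cover} and Lemma \ref{slice}, so the map is onto. The subspace $V_t^\perp$ is spanned by the vectors $x_\gamma-t_\gamma x_{-\gamma}$. Hence $V_t+V_t^\perp$ is the standard parabolic subalgebra attached to the support of $t$. Distinct standard parabolic subalgebras are not conjugate, so the map is one-to-one. It follows that $O_I\cap\U=N^-\times(\co^*)^I$ and $\overline{O_I}\cap\U=N^-\times\co^I$. The remaining assertions are now clear in $\U$, and so they hold in all its translates.
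\end{proof}

\section{Example: the case $\mathfrak{sl}(3)$}

Take $\sigma(a)=-{}^t a$, let $\h$ consist of the diagonal matrices, and let $\bor$ consist of the upper triangular ones. For $t=(t_1,t_2)$, the nullspace $V_t$ is the space of traceless matrices of the form
\[
a=\begin{pmatrix}
* & x & z\\
t_1x & * & y\\
t_1t_2z & t_2y & *
\end{pmatrix}.
\]
When $t_1t_2\neq0$, this says that $aq$ is symmetric, where $q=\mathrm{diag}(1,t_1,t_1t_2)$. Thus $N^-\times\co^2$ is the classical chart of the variety of complete conics, given by the factorization $n\,q\,{}^t n$ of a general conic, with $n\in N^-$.

\end{document}
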